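# Energy levels and revivals of an unstable attractive condensate on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons on a ring, with a contact attraction strong enough to make the uniform condensate unstable. Keeping all single-particle states, we derive the large-$N$ quantization rule for the exact levels that make up this condensate, for any number of unstable modes. When one pair of modes is unstable, with growth rate $\lambda$, we prove that every bounded solution of the rule gives a level, that the spacing is asymptotically $2\pi\lambda/\ln N$, and that the condensate revives with an explicit amplitude after a time $\lambda^{-1}\ln N+O(1)$.

---

Attractive Bose-Einstein condensates are produced by tuning the scattering length through zero. In elongated traps they form bright solitons [1], which after a rapid change of the coupling grow out of a modulational instability [2]. A ring is the simplest geometry for this problem. There the uniform state is the mean-field ground state when the dimensionless coupling $\gamma$ exceeds $-1/2$, and it is unstable for $\gamma<-1/2$ [3,4].

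Kavoulakis [4] diagonalized the Hamiltonian near the uniform state, keeping the angular momenta $0,\pm1$, and found levels spaced by $\sqrt{1+2\gamma}$. That calculation stops where this frequency becomes imaginary. Later studies treated the low-lying states at and beyond the transition [5], the Bethe ground state [6], and the early growth of the instability [7]. The closest work is that of Hummel, Geiger, Urbina, and Richter [8]. They quantized the three-state model semiclassically and found, at the energy of the unstable condensate, a spacing $2\pi/T$ and recurrences, with $T=\lambda^{-1}\ln N+O(1)$. They supported this numerically with five states, and noted that the Bethe ansatz gave no systematic access to large $N$ except for special states.

Here we continue the spectrum of Ref. [4] to $\gamma<-1/2$ without any truncation. We obtain the quantization rule, including its terms of order one, in Eq. (23). For $-2<\gamma<-1/2$ we then find the many-body state at the revival times, Eq. (25), and the weight of every level, Eq. (33). Our method is to expand the transfer matrix around the condensate and to insert the result in Baxter's equation. The WKB treatment of that equation goes back to Ref. [9]. Gamma-function rules and logarithmic revivals at a separatrix are known for systems with one or two degrees of freedom [10]. The classical recurrences are those of Akhmediev breathers [11], and unstable Bethe root distributions of a spin chain were studied in Ref. [12].

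Let us adopt the units of Ref. [4] and measure the energy from that of the uniform state,

$$H=\sum_l l^2c_l^\dagger c_l+\frac{\gamma}{2N}\int\psi^\dagger\psi^\dagger\psi\psi-\frac\gamma2(N-1).\tag{1}$$

Here $\psi=\sum_lc_le^{il\theta}$ and $\int$ is the average over the ring. We fix $\gamma<-1/2$ and let $N\to\infty$. The letter $C$ denotes constants independent of $N$. We assume that $\kappa=\sqrt{-2\gamma}$ is not an integer, call its integer part $n$, and put $h=\pi\kappa^2/2N$. The modes $1\le l\le n$ are unstable and the modes $j>n$ are stable. For these we define

$$\cos\alpha_l=\frac l\kappa,\qquad y_l=\kappa\sin\alpha_l,\qquad\lambda_l=ly_l,\qquad\omega_j=j\sqrt{j^2-\kappa^2},\tag{2}$$

with $0<\alpha_l<\pi/2$.

We label a basis state by its occupancies $N_l$ with $l\ne0$. This identifies the $N$-atom space with the part $\mathcal N\le N$ of a Fock space [13], where $\mathcal N=\sum_{l\neq0}N_l$. Let $a_l$ be the annihilation operators of that space, $\phi=\sum_{l\ne0}a_le^{il\theta}$, and $s_k=\sqrt{1-(\mathcal N+k)/N}$. Then $H=H_B+V$ exactly, with

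$$H_B=\sum_{l\ge1}(K_l-l^2-\gamma),\qquad K_l=(l^2+\gamma)(N_l+N_{-l}+1)+\gamma(a_la_{-l}+a_l^\dagger a_{-l}^\dagger),\tag{3}$$

$$V=\gamma\int\Big[\tfrac12\phi^{\dagger2}(s_0s_1-1)+N^{-1/2}\phi^{\dagger2}\phi\,s_0+{\rm h.c.}\Big]+\frac\gamma{2N}\Big[\int\phi^{\dagger2}\phi^2-3\mathcal N^2+\mathcal N\Big].\tag{4}$$

We call a vector *paired* if $N_l=N_{-l}$ for all $l$. The condensate $|0\rangle$ and the basis states of Ref. [4] are paired. On paired vectors a stable $K_j$ has the eigenvalues $\omega_j(2m_j+1)$, with $m_j=0,1,\dots$, while an unstable $K_l$ has continuous spectrum.

Our initial state $\Phi$ is a product of two factors. The first is a finite combination of paired occupation states of the unstable modes. The second is a Bogoliubov eigenstate $|\{m_j\}\rangle$ of the stable modes, with finitely many $m_j\ne0$. Such products span a dense set of paired vectors.

Put $D=1+\sum l^2N_l$ and $\|\Psi\|_D=\|D^{1/2}\Psi\|$. The Bogoliubov angles fall off as $j^{-2}$, so all the norms $\|\mathcal N^k\Phi\|_D$ are finite. Restricting $\Phi$ to $\mathcal N\le N$ therefore changes it by less than any power of $1/N$, and we do not indicate this restriction.

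The inequality $\max|g|^2\le C\|g\|\|g'\|$ for functions of zero mean, and the convergence of $\sum l^{-2}$, give

$$\int\|\phi^2\Psi\|^2\le C\|\mathcal N^{3/2}\Psi\|\,\|\Psi\|_D,\qquad\Big|\Big\langle\Psi\Big|\int e^{ik\theta}\phi^{\dagger2}\Big|\Psi'\Big\rangle\Big|\le C\|\Psi\|_D\|(\mathcal N+1)^{1/2}\Psi'\|,\tag{5}$$

for $k=0,\pm1$. Each term of $V$ changes $\mathcal N$ by a fixed amount, so powers of $\mathcal N$ can be moved from one side of a matrix element to the other. The Schwarz inequality and the first bound in Eq. (5) then yield

$$|\langle\Psi|V|\Phi\rangle|\le CN^{-1/2}\|\Psi\|^{1/2}\|\Psi\|_D^{1/2}\|(\mathcal N+1)^3\Phi\|_D.\tag{6}$$

The usual bound of a delta potential by the kinetic energy gives also $H\ge D/2-CN$.

Our first step is Baxter's equation. Let $\Delta(y;u)$ be the trace of the monodromy matrix, over one turn, of

$$\frac{d\mathbf v}{d\theta}=\frac12\begin{pmatrix}y&-\kappa\bar u\\ \kappa u&-y\end{pmatrix}\mathbf v.\tag{7}$$

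The transfer matrix $\tau(y)$ is obtained by replacing $u$ with $\psi/\sqrt N$ and normal ordering. On the $N$-atom space it is bounded, entire in $y$, and polynomial in $h$.

We use two published facts about repulsive coupling, $h<0$. The Bethe states form an orthogonal basis [14]. On a Bethe state with real momenta $k_i$, the eigenvalue of $\tau$ satisfies [15]

$$\tau(y)q(y)=e^{\pi y}q(y-h)+e^{-\pi y}q(y+h),\qquad q(y)=\prod_{i=1}^N(y+ik_i).\tag{8}$$

We now continue in $h$ at fixed $N$. For imaginary $y$ the operators $\tau(y)$ are Hermitian and commute when $h<0$, and hence for all real $h$. The Hamiltonian is a self-adjoint analytic family of type (B) with compact resolvent, so its finite-dimensional eigenspaces can be followed analytically along the real $h$ axis [16]. They are invariant under $\tau$ for $h<0$, and hence always. Repeated use of Rellich's theorem [16] gives a joint orthonormal eigenbasis $\Psi_\nu$ that is analytic in $h$.

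Equation (8) has a nonzero polynomial solution of degree at most $N$ exactly when $N+1$ functions of $y$ are linearly dependent. Their Gram determinant is analytic in $h$ and vanishes for $h<0$, so it vanishes identically. Thus every level $\Psi_\nu$ of the attractive gas has such a solution $q$. We need no information about its roots.

The second step is to find $\tau(y)$ on the levels that overlap with $\Phi$. In the iterative solution of Eq. (7), the term with $m$ factors $u$ and $m$ factors $\bar u$ is an integral over $2m$ ordered angles. For bounded $y$ its kernel has $L^2$ norm at most $C^m/\sqrt{(2m)!}$, so all sums over $m$ below converge. We separate $c_0$ from the other modes in $\psi$ and sort the terms by their degree in the $a_l,a_l^\dagger$:

- Terms of degree one vanish by rotational invariance.
- Terms of degree three or more are $O([(\mathcal N+1)/N]^{3/2})$, since $\mathcal N\le N$.
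- In degree two we may replace $c_0$ by $\sqrt N$, within the same error.
- In degree zero we use $N^{-m}c_0^{\dagger m}c_0^m=1-m\mathcal N/N-m(m-1)/2N+O(m^4(\mathcal N+1)^2/N^2)$.

The result is

$$\tau=F-\frac{\kappa^4}{2N}F''+\frac1N:\!\Delta_2(a^\dagger,a)\!:+\,O\big(N^{-3/2}(\mathcal N+1)^{3/2}\big).\tag{9}$$

Here $F(z)=2\cosh\pi\sqrt z$ and its derivatives are taken at $z=r^2=y^2-\kappa^2$. The function $\Delta_2$ is the quadratic part of $\Delta$ for $u=(1-\sum|v_l|^2)^{1/2}+\sum_{l\neq0}v_le^{il\theta}$.

To calculate it, write $\Delta=2\cosh2\pi\mu$. At $u=1$ the matrix in Eq. (7) is a constant $M_0$, and $\mu=r/2$. The Fourier components of the perturbation are $W_l=\frac\kappa2\left(\begin{smallmatrix}0&-\bar v_{-l}\\ v_l&0\end{smallmatrix}\right)$. Second-order perturbation theory gives

$$\begin{aligned}\delta\mu&=\frac{\kappa^2}{4r}\sum_{l\ne0}|v_l|^2+\sum_{l\ne0}\frac{{\rm Tr}[(r/2+M_0)W_{-l}(r/2+il+M_0)W_l]}{ilr(r+il)}\\&=\frac{\kappa^2}{4r}\sum_{l\ge1}\frac{l^2(|v_l|^2+|v_{-l}|^2)+\gamma|v_l+\bar v_{-l}|^2+ily(|v_l|^2-|v_{-l}|^2)}{r^2+l^2}.\end{aligned}\tag{10}$$

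After normal ordering, the first two terms of the numerator become $K_l-l^2-\gamma$, and the third vanishes on paired vectors.

Put $\sigma=\sqrt{\kappa^2-y^2}$ and $p=\pi\sigma$. Using $\sum_{l\ge1}(l^2-\sigma^2)^{-1}=1/2\sigma^2-\pi\cot p/2\sigma$, we find that on $\Phi$, uniformly for bounded $y$,

$$e^{-\pi h/2}\tau(y)=2\cos p+2hR\sin p+O(h^{3/2}),\qquad R=\frac1\sigma\Big\{\sum_{l\ge1}\Big[\frac{K_l}{l^2-\sigma^2}-1\Big]-\frac12\Big\}.\tag{11}$$

The product $R\sin p$ is entire in $y$. At $y=y_l$ only $K_l$ survives in it. With $\beta_l=\pi y_l/l$ we therefore define

$$\hat x_l=\frac1{\beta_lh}\Big[1-\frac{(-1)^l}4e^{-\pi h/2}\big(\tau(y_l)+\tau(y_l)^\dagger\big)\Big],\qquad\Big\|\Big(\hat x_l-\frac{K_l}{2\lambda_l}\Big)\Phi\Big\|=O(N^{-1/2}).\tag{12}$$

The $\hat x_l$ are exactly conserved and commute. Their real eigenvalues $x_l$ label the level $\Psi_\nu$. We call $|\langle\Psi_\nu|\Phi\rangle|^2$ the *weight* of the level.

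From now on $R$ denotes the function in Eq. (11) with $K_l=2\lambda_lx_l$ for $l\le n$ and $K_j=\omega_j(2m_j+1)$ for $j>n$. Let $\delta_\nu(y)$ be the eigenvalue of $e^{-\pi h/2}\tau(y)$ minus $2\cos p+2hR\sin p$. By Eqs. (11) and (12), the weighted sum of $|\delta_\nu(y)|^2$ is $O(h^3)$ on any fixed circle. By Cauchy's formula the same holds for $\max_{|y|\le\kappa}|\delta_\nu|^2$.

The same substitution in $H_B$ gives

$$\mathcal E(x)=\sum_{l\le n}(2\lambda_lx_l-l^2-\gamma)+\sum_{j>n}\big[\omega_j(2m_j+1)-j^2-\gamma\big].\tag{13}$$

Let $E_\nu$ be the exact energy. If $\Psi=\sum b_\nu\Psi_\nu$ and $\sum(1+|E_\nu|/N)|b_\nu|^2\le1$, then $\|\Psi\|_D^2\le CN$, and Eq. (6) bounds $\langle\Psi|V|\Phi\rangle$ by $CN^{-1/4}$. Maximizing over the $b_\nu$ and using Eq. (12), we get

$$\sum_\nu\frac{[E_\nu-\mathcal E(x)]^2}{1+|E_\nu|/N}\,|\langle\Psi_\nu|\Phi\rangle|^2\le CN^{-1/2}.\tag{14}$$

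Fix $X>0$. We call a level *typical* if

$$\max_l|x_l|\le X,\qquad\max_{|y|\le\kappa}|\delta_\nu|\le h^{5/4},\qquad|E_\nu-\mathcal E(x)|\le N^{-1/8}.\tag{15}$$

By Chebyshev's inequality, the other levels with $\max|x_l|\le X$ have total weight $O(N^{-1/4})$. The levels with $\max|x_l|>X$ have total weight $O(X^{-2})$.

The third step is to solve Eq. (8) for a typical level. With $f=e^{-\pi y^2/2h}q$ it reads

$$f(y+h)+f(y-h)=\big[2\cos p+2hR\sin p+O(h^{5/4})\big]f(y).\tag{16}$$

We work on an interval $[-b,b]$ with $y_1<b<\kappa$. The zeros $\pm y_l$ of $\sin p$ divide it into segments. Equation (16) is a recurrence on each lattice of spacing $h$, and we label the lattices by $w=e^{2\pi iy/h}$. All estimates below are uniform in $w$.

Consider $f_0=|\sin p|^{-1/2}e^{iS}$, where $S(y)=\int_0^y(p/h-R)\,dy$ is a principal value. For $y=\kappa\sin\alpha$,

$$\int_0^yR\,dy=\sum_{l\le n}x_l\ln\Big|\frac{\sin(\alpha-\alpha_l)}{\sin(\alpha+\alpha_l)}\Big|-\Big(n+\frac12\Big)\alpha+\sum_{j>n}\big[(2m_j+1)\vartheta_j(\alpha)-\alpha\big],\tag{17}$$

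where $\vartheta_j(\alpha)=\arctan\big(j\tan\alpha/\sqrt{j^2-\kappa^2}\big)$.

Let $d$ be the distance from $y$ to the nearest $\pm y_l$, and suppose that $d\ge Z\sqrt h$ with $Z$ large. Taylor expansion shows that $f_0$ satisfies Eq. (16) up to $f_0\,O(h^{5/4}+h^2/d^2)$. The discrete Wronskian of $f_0$ and $\bar f_0$ has modulus $2+O(h/d^2)$.

Define $A$ and $B$ by requiring $f=Af_0+B\bar f_0$ at two neighbouring lattice points. Since $|f_0|^2=O(1/d)$, the relative change of $(A,B)$ in one step is $O(h^{5/4}/d+h^2/d^3)$. Over a whole segment it is $O(h^{1/4}|\ln h|+Z^{-2})$.

Near $y_l$ we put $\zeta=(y-y_l)\sqrt{\beta_l/h}$ and $\varphi=\zeta^2/2+x_l\ln|\zeta|$. For fixed $\zeta\neq0$, Eq. (17) gives $S=\pi ly/h+\chi_l-\varphi+o(1)$, with

$$\begin{aligned}\chi_l={}&\frac N2(2\alpha_l-\sin2\alpha_l)+\frac{x_l}2\ln(N\sin^32\alpha_l)-\sum_{k\le n,\,k\ne l}x_k\ln\Big|\frac{\sin(\alpha_l-\alpha_k)}{\sin(\alpha_l+\alpha_k)}\Big|\\&+\Big(n+\frac12\Big)\alpha_l-\sum_{j>n}\big[(2m_j+1)\vartheta_j(\alpha_l)-\alpha_l\big].\end{aligned}\tag{18}$$

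For $g=e^{-i\pi ly/h}f$, Eq. (16) is the central difference scheme, with step $\sqrt{\beta_lh}$, for

$$g''+\big[\zeta^2+2x_l+o(1)\big]g=0.$$

On a fixed range of $\zeta$, its solutions and their difference quotients converge to those of this Weber equation.

For $\zeta\to\pm\infty$ write $g\sim|\zeta|^{-1/2}(A_\pm e^{-i\varphi}+B_\pm e^{i\varphi})$. The parabolic cylinder function $U(ix_l,\sqrt2e^{i\pi/4}\zeta)$ is a solution with $B_+=0$. Its asymptotic expansions [17] give

$$\frac{A_-}{A_+}=ie^{-\pi x_l},\qquad\frac{B_-}{A_-}=-\frac{i\sqrt{2\pi}\,2^{ix_l}e^{\pi x_l/2}}{\Gamma(\frac12+ix_l)}.$$

Its complex conjugate is a second solution. On either side of $y_l$, $(A_\pm,B_\pm)$ equals $(Ae^{i\chi_l},Bw^{-l}e^{-i\chi_l})$ up to a common factor.

We let first $N$ and then $Z$ tend to infinity. Crossing $y_l$ towards the origin then multiplies $(A,B)^T$ by $ie^{-\pi x_l}G_l(\rho_l)+o(1)$, where

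$$G_l(\rho)=\begin{pmatrix}1&-\bar\rho w^{-l}\\ \rho w^l&-1\end{pmatrix},\qquad\rho_l=-i\sqrt{1+e^{2\pi x_l}}\;e^{i[2\chi_l+x_l\ln2-\arg\Gamma(1/2+ix_l)]}.\tag{19}$$

The reflection $y\to-y$ exchanges $A$ with $B$ and $w$ with $1/w$. Crossing $-y_l$ towards the origin therefore gives the factor $-ie^{-\pi x_l}G_l(\bar\rho_l)+o(1)$.

So far we have used only the recurrence. We now show that, because $q$ is a polynomial, $A$ and $B$ are asymptotically independent of $w$ in the two outermost segments. Fix $y_*$ between $y_1$ and $\kappa$, so that $0<p_*=p(y_*)<\pi$, and take $b>y_*$. Normalize $f$ so that $\max|f|=1$ on $[y_*,y_*+2h]$. The preceding analysis shows that $f=O(1)$ near $\pm y_*$ and that $f=O(h^{-1/4})$ on $[-b,b]$.

As in the theory of weighted polynomials [18], consider

$$Q(y)=f(y)\,e^{\pi ys/2h}\Big(\frac b{y+s}\Big)^N,\qquad s=\sqrt{y^2-b^2},\tag{20}$$

with $s\sim y$ at infinity. This function is analytic and bounded outside $[-b,b]$, and $|Q|=|f|$ on the cut. Seen from $y_*+hz$ with $z$ bounded, the part of the cut away from $y_*$ has harmonic measure $O(h)$. The two-constants theorem thus gives $|Q(y_*+hz)|\le C+o(1)$, with $C$ independent of $z$.

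Expanding the explicit factors of Eq. (20) around $y_*$, we see that along a subsequence $f(y_*+hz)$ converges to an entire function $f_\infty$ with

$$|f_\infty(z)|\le Ce^{p_b|{\rm Im}\,z|},\qquad p_b=\frac{\pi(\kappa^2+b^2-2y_*^2)}{2\sqrt{b^2-y_*^2}}.\tag{21}$$

Since $p_b\to p_*$ as $b\to\kappa$, we can choose $b$ so that $p_b<2\pi-p_*$. By the Paley-Wiener theorem, the frequencies of $f_\infty$ lie in $[-p_b,p_b]$. We also have $f_\infty(z+1)+f_\infty(z-1)=2\cos p_*\,f_\infty(z)$, which allows only the frequencies $\pm p_*+2\pi k$, each a simple zero of its symbol. Hence $f_\infty$ is a nonzero combination of $e^{\pm ip_*z}$. This proves the claim on the right, and the same argument applies at $-y_*$.

Pass to a subsequence on which the $\rho_l$ and the outer coefficients $\mathbf v_R\ne0$ and $\mathbf v_L$ converge. The two expressions for $(A,B)$ in the central segment must agree, so for all $|w|=1$

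$$G_n(\rho_n)\cdots G_1(\rho_1)\,\mathbf v_R=(-1)^nG_n(\bar\rho_n)\cdots G_1(\bar\rho_1)\,\mathbf v_L.\tag{22}$$

These products have the form of Szegő's recursion [19], and their parameters can be read off. If $\mathbf v_R=(A,B)^T$, induction shows that on the left-hand side:

- the upper component is $A+\dots+(-1)^n\bar\rho_nBw^{-n}$, a polynomial in $1/w$;
- the lower component is $(-1)^nB+\dots+\rho_nAw^n$, a polynomial in $w$.

The constant terms give $\mathbf v_R=(-1)^n\mathbf v_L$. The extreme terms then give $\rho_n=\bar\rho_n$. Since $|\rho_n|>1$, the matrix $G_n$ is invertible and may be cancelled, and we repeat the argument. Thus every $\rho_l$ is real in the limit. This holds along any sequence of typical levels, which proves our first result.

**Result I.** *Let $\gamma<-1/2$, with $\sqrt{-2\gamma}$ not an integer, and fix $\Phi$ and $X$. Apart from a set of total weight $O(N^{-1/4})$, all levels with $\max|x_l|\le X$ have energy $\mathcal E(x)+O(N^{-1/8})$ and satisfy, for $l=1,\dots,n$,*

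$$\Theta_l\equiv4\chi_l+2x_l\ln2-2\arg\Gamma\big(\tfrac12+ix_l\big)\in\pi+2\pi\mathbb Z+o(1).\tag{23}$$

*Here $\mathcal E$ and $\chi_l$ are given by Eqs. (13) and (18), and the error is uniform over these levels.*

Since $\partial\Theta_l/\partial x_k=2\delta_{lk}\ln N+O(1)$, the rule places the conserved quantities $x_l$ on a grid of spacing $\pi/\ln N$, to an accuracy $o(1/\ln N)$.

Let us specialize from here on to $-2<\gamma<-1/2$, so that $n=1$. We drop the index of $x$, $\alpha$ and $\lambda=\sqrt{-1-2\gamma}$, and write $\vartheta_j=\vartheta_j(\alpha)$. The rule becomes

$$2\lambda Tx-2\arg\Gamma\big(\tfrac12+ix\big)+2N(2\alpha-\sin2\alpha)+6\alpha-4\sum_{j\ge2}\big[(2m_j+1)\vartheta_j-\alpha\big]\in\pi+2\pi\mathbb Z,\tag{24}$$

up to $o(1)$, where

$$T=\lambda^{-1}\ln(2N\sin^32\alpha).$$

The term $\sqrt{1+2\gamma}\,(1+n_b+n_d)$ of Ref. [4] is thus replaced by $2\lambda x$. Its continuation to imaginary frequency, for $n_b=n_d$, reappears as the poles of the Gamma function. Near the transition $N\sin^32\alpha\approx8N\lambda^3$, which is of order one in the known window $|\gamma+1/2|\sim N^{-2/3}$.

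In the same limit the term of order $N$ in Eq. (24) is $8N\lambda^3/3$. The separatrix action of the three-state model [8] is $32N\lambda^3/21$. That model therefore gives the leading spacing correctly, but its phase is wrong at order $N$.

We turn next to the dynamics. For typical levels $E_\nu T=\mathcal E(x)T+o(1)$, so Eq. (24) expresses $e^{-iE_\nu T}$ as an $N$-independent function of $x$, times a phase that depends on $N$ and the $m_j$.

The finite combinations of occupation states form a core for $K_1$. Equation (12) therefore gives strong resolvent convergence, and $g(\hat x)\Phi\to g(K_1/2\lambda)\Phi$ for every bounded continuous $g$. We let $X\to\infty$ after $N\to\infty$, and extend to all paired vectors by linearity and density.

**Result II.** *Let $-2<\gamma<-1/2$. There are phases $\delta_N$ such that, for every paired vector $\Phi$, every integer $k$ and every real $t$,*

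$$\big\|e^{-iH(kT+t)}\Phi-e^{ik\delta_N}\mathcal S^ke^{-iH_Bt}\Phi\big\|\to0,\qquad\mathcal S=\frac{\Gamma(\frac12-iK_1/2\lambda)}{\Gamma(\frac12+iK_1/2\lambda)}\,e^{-2i\sum_jm_j(\omega_jT+4\vartheta_j)},\tag{25}$$

*where the $m_j$ are now the quasiparticle number operators.*

For the condensate itself everything can be evaluated. The two-mode squeezing formula gives

$$\langle0|e^{-iK_1t}|0\rangle=\frac1{\cosh\lambda t+i\cot2\alpha\,\sinh\lambda t}.$$

Its Fourier transform is the distribution of $x$,

$$P(x)=\sin2\alpha\,\frac{e^{(\pi-4\alpha)x}}{\cosh\pi x}.\tag{26}$$

The $m_j$ are independent, with probabilities $(1-\eta_j)\eta_j^{m_j}$, where $\eta_j=(j^2+\gamma-\omega_j)/(j^2+\gamma+\omega_j)$. For $k=1$ the integral over $x$ contains $\Gamma(\frac12-ix)^2$ and is the Mellin representation of the modified Bessel function $\mathsf K_0$. With $z=e^{-\lambda t-i(\pi/2-2\alpha)}$,

$$\big|\langle0|e^{-iH(T+t)}|0\rangle\big|=4\sin2\alpha\,|z\mathsf K_0(2z)|\prod_{j\ge2}\frac{1-\eta_j}{|1-\eta_je^{-2i[\omega_j(T+t)+4\vartheta_j]}|}+o(1).\tag{27}$$

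At $\gamma=-1$, for example, $T=\ln2N$. The square of the product is at least $-4\sin(\pi\sqrt2)/(\pi\sqrt2)>0.867$. At $z=0.3$ the tabulated value $\mathsf K_0(0.6)=0.7775$ makes the prefactor $0.933$. For all large $N$, the probability that *all* the atoms return to the uniform state at that moment exceeds $3/4$.

Our last step is to show that no solution of Eq. (24) is missing from the spectrum. For this we must exclude earlier revivals. The operators $\xi_\pm=e^{\pm i\alpha}a_1-e^{\mp i\alpha}a_{-1}^\dagger$ satisfy $i[H_B,\xi_\pm]=\pm\lambda\xi_\pm$. Let $\Phi_0$ have empty modes $\pm1$ and stable part $|\{m_j\}\rangle$. We take

$$\Phi=\Big(\frac{K_1}{2\lambda}+\frac i2\Big)\Phi_0,$$

which is a multiple of $\xi_+^\dagger\xi_+\Phi_0$. We claim that $L(t)=\langle\Phi|e^{iHt}|\Phi\rangle$ obeys, for some $\delta,\delta'>0$,

$$|L(t)|\le Ce^{-\lambda|t|}+CN^{-\delta'},\qquad|t|\le(1+\delta)T/2.\tag{28}$$

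To prove this, let $\Xi(u)$ be a smooth cutoff, equal to $1$ for $u\le1$ and to $0$ for $u\ge2$. Put $M=N^{9/10}$, $V'=\Xi(\mathcal N/M)V\,\Xi(\mathcal N/M)$, and $H'=H_B+V'$. The dynamics generated by such quadratic forms is constructed in Ref. [13]. Equations (4) and (5) give

$$|\langle\Psi|V'|\Psi'\rangle|\le C\sqrt{M/N}\,\|\Psi\|_D\|\Psi'\|_D,\qquad|\langle\Psi|[V',\xi_\pm]|\Psi'\rangle|\le CN^{-1/2}\|\Psi\|_D\|\Psi'\|_D.\tag{29}$$

For the second bound, note that the commutator acts in one of two ways. It either removes one field from a term of $V'$, or it takes a finite difference of a function of $\mathcal N$. Either way it gains a factor $M^{-1/2}$ over the first bound, because $\xi_\pm=O(\sqrt M)$ on the support of $V'$.

The operator $J=\xi_+^\dagger\xi_++\xi_-^\dagger\xi_-$ is bounded above and below by multiples of $N_1+N_{-1}+1$, since $|\cos2\alpha|<1$. All other modes are stable, so $H'+C_0J\ge D/C$ for some $C_0$ and large $N$. Moreover Eq. (29) gives

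$$\pm i[H',J]\le2\lambda J+C\sqrt{M/N}\,D.$$

The expectation value of $H'+\Lambda J$ therefore grows at a rate of at most $2\lambda\Lambda/(\Lambda-C_0)+o(1)$. Taking $\Lambda$ large, we get for any fixed $\epsilon>0$

$$\|e^{-iH't}\Psi\|_D\le Ce^{(\lambda+\epsilon)|t|}\|\Psi\|_D.\tag{30}$$

The same bound holds for $H_B$.

We now compare the three evolutions. Put $\Xi_1=\Xi(4\mathcal N/M)$, so that $H\Xi_1=H'\Xi_1$. The time derivative of $\langle e^{-iHt}\Phi|\Xi_1|e^{-iH't}\Phi\rangle$ then involves only $[H',\Xi_1]$. This commutator is bounded as a form by $CD/M$, and $\|e^{-iHt}\Phi\|_D\le C\sqrt N$ by energy conservation. This gives the first of the estimates

$$\|(e^{-iHt}-e^{-iH't})\Phi\|^2\le CN^{-2/5}e^{(\lambda+\epsilon)|t|},\qquad\|(e^{-iH't}-e^{-iH_Bt})\Phi\|^2\le CN^{-1/2}e^{C|t|}.\tag{31}$$

The second follows by differentiating the overlap of the two states and using Eqs. (6) and (30). Here the moments of $\mathcal N$ grow at most exponentially under $H_B$, and the constant in the exponent does not depend on $\epsilon\le1$.

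Since $L(t)=\langle e^{-iHt/2}\Phi|e^{iHt/2}\Phi\rangle$, the first estimate lets us replace $H$ by $H'$ in $L(t)$ for $|t|\le0.6\,T$. The error is $O(N^{-1/30})$ when $\epsilon$ is small.

For $0\le s\le t$ consider $Y(s)=\langle e^{-iH's}\Phi_1|\xi_+|e^{iH'(t-s)}\Phi\rangle$. By Eqs. (29) and (30),

$$\frac{dY}{ds}=\lambda Y+O\big(N^{-1/2}e^{(\lambda+\epsilon)t}\|\Phi_1\|_D\big).$$

Also $|Y(t)|\le C\|\Phi_1\|$. Integrating back to $s=0$, we obtain

$$|\langle\xi_+^\dagger\Phi_1|e^{iH't}|\Phi\rangle|\le Ce^{-\lambda t}\|\Phi_1\|+CN^{-1/2}e^{(\lambda+\epsilon)t}\|\Phi_1\|_D.\tag{32}$$

Choose $\delta\le1/5$ so small that the second bound in Eq. (31) is $O(N^{-1/4})$ at $t_0=\delta T$. Write $\Phi=\xi_+^\dagger\Phi_2$. For $0\le t\le t_0$, Eq. (32) with $\Phi_1=\Phi_2$ proves the claim.

For $t>t_0$ we replace $e^{-iH't_0}\Phi$ by $e^{-iH_Bt_0}\Phi$, with an error $O(N^{-1/8})$. The latter vector equals $\xi_+^\dagger\Phi_1$ with $\Phi_1=e^{-\lambda t_0}e^{-iH_Bt_0}\Phi_2$, and $\|\Phi_1\|_D\le Ce^{\epsilon t_0}$. We apply Eq. (32) at the time $t-t_0$. For $t\le(1+\delta)T/2$ its right-hand side is at most $Ce^{-\lambda t}+CN^{-\delta/2+O(\epsilon)}$. Taking $\epsilon\ll\delta$ and using $L(-t)=\overline{L(t)}$ proves Eq. (28).

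Now let $x_*$ be a bounded sequence of exact solutions of Eq. (24), and let $E_*=\mathcal E(x_*)$. Define a measure $\mu_N$ by placing $T$ times the weight of each level at the point $u=T(E_\nu-E_*)$. For $g(u)=\int\tilde g(s)e^{isu}ds$, with $\tilde g$ smooth and supported in $|s|<(1+\delta)/2$,

$$\int g\,d\mu_N=\int\tilde g(t/T)\,e^{-iE_*t}L(t)\,dt=2\pi\tilde g(0)\,\frac{(x_*^2+\frac14)P(x_*)}{2\lambda}+o(1).$$

The last equality uses Eq. (31) at fixed $t$, and Eq. (28) for dominated convergence. The fraction is the spectral density of $H_B$ in $\Phi$.

Applying the first equality and Eq. (28) to the translates of a nonnegative $g$ shows that $\mu_N$ has uniformly bounded mass on unit intervals. By Eq. (14) and Result I, with $X$ large, every limit of $\mu_N$ is supported on $2\pi\mathbb Z$.

Because $\delta>0$, we can choose $\tilde g$ with $\sum_k\tilde g(s+k)=1$. Then $\tilde g(0)=1$ and $g(2\pi k)=\delta_{k0}$, so the formula above gives the mass at $u=0$. Finally, Eq. (12) implies that $\langle\Psi_\nu|\Phi\rangle=(x+i/2)\langle\Psi_\nu|\Phi_0\rangle$, up to an error $O(N^{-1/2})$ in $\ell^2$. This removes the factor $x_*^2+\frac14$.

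**Result III.** *Let $-2<\gamma<-1/2$, fix the $m_j$, and let $x_*$ be any bounded sequence of solutions of Eq. (24). For every fixed $0<\epsilon\le\pi$,*

$$\sum_{|E_\nu-\mathcal E(x_*)|\le\epsilon/T}|\langle\Psi_\nu|\Phi_0\rangle|^2=\frac{\pi P(x_*)+o(1)}{\lambda T},\tag{33}$$

*with $P>0$ given by Eq. (26). In particular $H$ has an eigenvalue within $o(1/\ln N)$ of $\mathcal E(x_*)$, and consecutive solutions give levels separated by $[1+o(1)]\,2\pi\lambda/\ln N$.*

In summary, we have extended the spectrum of the uniform condensate into the regime where it is unstable, for the full contact Hamiltonian. The quantization rule holds for any number of unstable modes, at fixed couplings away from their thresholds. With one unstable pair we have also found the weight of each level and the state at any fixed number of revivals. These results concern the levels that carry the weight of paired states close to the condensate. We have not classified the other levels at the same energy, excluded degeneracies within the windows of Eq. (33), or proved the converse of the rule for several unstable modes.

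---

[1] K. E. Strecker *et al.*, Nature **417**, 150 (2002); L. Khaykovich *et al.*, Science **296**, 1290 (2002).

[2] J. H. V. Nguyen, D. Luo, and R. G. Hulet, Science **356**, 422 (2017).

[3] R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A **67**, 013608 (2003).

[4] G. M. Kavoulakis, Phys. Rev. A **67**, 011601(R) (2003), cond-mat/0210640.

[5] P. Ziń *et al.*, arXiv:0804.0364; M. Panchenko, arXiv:1510.04535; G. M. Kavoulakis, arXiv:2601.07575.

[6] D. Flassig, A. Franca, and A. Pritzel, Phys. Rev. A **93**, 013627 (2016); L. Piroli and P. Calabrese, arXiv:1609.03854.

[7] B. Geiger, J. D. Urbina, and K. Richter, arXiv:2010.08364.

[8] Q. Hummel, B. Geiger, J. D. Urbina, and K. Richter, Phys. Rev. Lett. **123**, 160401 (2019), arXiv:1812.09237.

[9] V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992).

[10] M. Ya. Azbel', Sov. Phys. JETP **12**, 891 (1961); Y. Colin de Verdière and B. Parisse, Commun. Math. Phys. **205**, 459 (1999); S. Vũ Ngọc, Commun. Pure Appl. Math. **53**, 143 (2000); O. Lablée, Asymptot. Anal. **71** (2011).

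[11] N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986); P. G. Grinevich and P. M. Santini, Phys. Lett. A **382**, 973 (2018).

[12] T. Bargheer, N. Beisert, and N. Gromov, arXiv:0804.0324.

[13] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015); M. Lewin, P. T. Nam, and B. Schlein, Am. J. Math. **137**, 1613 (2015).

[14] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[15] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993). For the construction as bounded operators see B. Vlaar, arXiv:1207.0723 and arXiv:1303.6450.

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. II and VII.

[17] *NIST Digital Library of Mathematical Functions*, Eqs. 12.9.1 and 12.9.3.

[18] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).

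[19] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975), Chap. XI.
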